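\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{aIV}{Assumption IV}
\newtheorem*{aWM}{Assumption WM}
\newtheorem*{aRS}{Assumption RS}
\newcommand{\E}{\mathrm{E}}
\newcommand{\pr}{\mathrm{P}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\late}{\tau_{\mathrm{LATE}}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{\textsc{When Can Any Estimand Avoid Negative Weights on Conditional LATEs?}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Słoczyński (2026) shows that, under weak monotonicity, linear instrumental variables (IV) can attach negative weights to conditional local average treatment effects (LATEs). I extend his representation from one estimand to all identified averages whose weights do not depend on outcomes. When the data consist of many covariate groups of $m$ units, such an average is identified if and only if its weights are the linear IV weights times a polynomial in the first stage, of degree limited by $m$. Negative weights can always be avoided if and only if $m\ge4$, or $m\ge2$ when the instrument propensity score is known. Below these thresholds no procedure can guarantee even the sign of the effects. For large $m$, I derive the worst-case length of the identified set for the unconditional LATE, including its exact constant, and attain it with non-negative weights. I also obtain the minimax rate for every size and number of groups.
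\end{abstract}

\section{Introduction}

An instrument need not push everyone in the same direction. A bail judge who is lenient on average may be strict with robbery defendants (Stevenson, 2018), and a wind that brings pollution to one city may carry it away from another (Deryugina et al., 2019). Słoczyński (2026) describes such settings by ``weak monotonicity,'' under which covariates determine whether those who respond to the instrument are compliers or defiers. The direction of the response must then be learned separately in each covariate group, and the groups are often numerous and small.

The main theorem of Słoczyński (2026) states that linear instrumental variables (IV) weights the conditional local average treatment effect (LATE) by $c(X)\pi(X)\var[Z\mid X]$. Here $\pi(X)$ is the share of individuals who respond to the instrument $Z$, and $c(X)$ is $1$ if they are compliers and $-1$ if they are defiers. Some weights may thus be negative. The interacted specification of Angrist and Imbens (1995) replaces $c\pi$ with $\pi^2$. This repairs the sign, but it does not deliver the weights $\pi$ that define the unconditional LATE. These statements concern two particular estimands, and Słoczyński ends by asking for estimators of the LATE itself. In this paper I determine what any procedure can achieve when the data consist of many groups of $m$ units.

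My first contribution is an extension of Słoczyński's theorem together with its converse. An average of conditional LATEs, with weights that do not depend on outcomes, is identified if and only if those weights equal $c(X)\pi(X)\var[Z\mid X]\cdot q$ for a polynomial $q$ in the first stage whose degree is limited by $m$. Linear IV is the case $q=1$. If the first stage can change sign continuously, non-negative weights must be divisible by $\pi^2\var[Z\mid X]^2$. The squared first stage of the interacted specification is therefore unavoidable.

My second contribution is an exact threshold that applies to all estimands, weighted or not. With $m\le3$ and a binary outcome, a population whose conditional LATEs all exceed $0.99$ can generate the same data as one whose conditional LATEs are all below $-0.99$. With $m\ge4$, no such confusion is possible. The threshold falls to two when the instrument propensity score is known.

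My third contribution is the sharp cost of weak monotonicity for the unconditional LATE. Let outcomes lie in $[0,1]$, let the unknown propensity score lie in $[\epsilon,1-\epsilon]$, and let at least a share $\kappa$ of individuals respond to the instrument. As $m$ grows, the smallest worst-case error of any estimand is asymptotic to
\[
\frac{1-\kappa}{\kappa}\cdot\frac{0.2801\ldots}{m\sqrt{\epsilon(1-\epsilon)}},
\]
where the numerator is Bernstein's constant. A slightly shrunken IV estimand with non-negative weights attains this bound. By comparison, estimating the sign of each group's first stage and reordering the instrument loses a share of order $m^{-1/2}$ of the respondents. Finally, I give the minimax rate with finitely many groups.

Several papers are close to this one. Kolesár (2013) and Blandhol et al.\ (2022) give conditions under which a given two-step specification has non-negative weights. Caetano, Caetano, and Escanciano (2026) characterize the identified weighted LATEs in fuzzy regression discontinuity designs. In these representations, the first stage at each covariate value is treated as an identified quantity. Carr (2026) develops a feasible reordered IV estimator under a uniformly root-$n$ consistent first stage and a margin condition, neither of which I assume. With bounded groups, Boot and Nibbering (2024) show that the jackknife estimator of Chao, Swanson, and Woutersen (2023) has non-negative weights if each group has two units at each value of the instrument. That four units suffice is thus known. What is new here is that they are necessary for every procedure, along with the description of all attainable weights and the sharp distance from the LATE.

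I borrow several tools. The link between unbiased estimation and polynomials goes back to Halmos (1946), and Lee and Weidner (2021) use polynomial weights to bound treatment effects under unconfoundedness. Approximation of $|x|$ by polynomials, with moment matching as its dual, is the method of Lepski, Nemirovski, and Spokoiny (1999) and Cai and Low (2011). The orders $1/m$ and $(m\log K)^{-1/2}$, with $K$ the number of groups, are known for binomial mixtures (Tian, Kong, and Valiant, 2017; Vinayak et al., 2019). Vinayak, Kong, and Kakade (2019) obtain them for the mean absolute difference of paired binomial parameters, which is analogous to the denominator of the LATE.

Section \ref{sec:frame} sets out the framework, Section \ref{sec:results} states the results, and Section \ref{sec:concl} concludes. All proofs are in the appendix.

\section{Framework}\label{sec:frame}

\subsection{Notation and Local Average Treatment Effects}

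A \emph{population} is a joint distribution of covariates $X$, a binary instrument $Z$, binary potential treatments $D(0),D(1)$, and potential outcomes $Y(0),Y(1)\in[0,1]$. We observe $D=D(Z)$ and $Y=Y(D)$, so the exclusion restriction is built into the notation. Every population below satisfies the following assumptions.

\begin{aIV}
$(Y(0),Y(1),D(0),D(1))\perp Z\mid X$, and $e(X)=\pr[Z=1\mid X]\in(0,1)$ a.s.
\end{aIV}

\begin{aWM}[Weak monotonicity]
For almost every $x$, either $D(1)\ge D(0)$ a.s.\ given $X=x$, or $D(1)\le D(0)$ a.s.\ given $X=x$.
\end{aWM}

Call an individual a \emph{switcher} if $D(1)\ne D(0)$. Let $p_z(X)=\pr[D=1\mid Z=z,X]$, $\omega=p_1-p_0$, and $c=\mathrm{sgn}(\omega)$; I usually suppress the argument $X$. The conditional share of switchers is $\pi=|\omega|$. The conditional LATE, $\tau(X)$, is their average value of $Y(1)-Y(0)$, and is set to zero if $\pi(X)=0$. The unconditional LATE is $\late=\E[\pi\tau]/\E[\pi]$.

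The first stage at $X$ is summarized by the vector $\theta$ of the four probabilities $\theta_{zd}=\pr[Z=z,D=d\mid X]$. Write
\begin{equation}\label{eq:delta}
\Delta=\cov[Z,D\mid X]=c\cdot\pi\cdot\var[Z\mid X]=\theta_{00}\theta_{11}-\theta_{01}\theta_{10}.
\end{equation}
The argument of Imbens and Angrist (1994), applied given $X$, yields $\cov[Z,Y\mid X]=\Delta\tau$. For a weight function $w$, define $\beta_w=\E[w\tau]/\E[w]$. The result that I extend is the following.

\begin{lemma}[Słoczyński, 2026]\label{lem:s}
Suppose that $e(X)$ is linear in $X$ and $\E[\Delta]\ne0$. Then the coefficient on $D$ in the linear IV regression of $Y$ on $D$ and $X$, with $Z$ as the instrument, is $\beta_w$ with $w=c\cdot\pi\cdot\var[Z\mid X]$.
\end{lemma}

\subsection{Groups and Identification}

The data consist of $K$ independent groups. Each group draws one value of $X$ and then $m$ units, independently given $X$. The researcher observes $(Z_i,D_i,Y_i)_{i=1}^m$ and a summary $V$, which is a function of $X$. The summary contains the features of $X$ across which information can be pooled. The rest of $X$ is only a label for the group.

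Three choices of $V$ are of interest. If $V=X$, we have the usual population analysis, in which the first stage is known at every covariate value. If $V$ is constant, we have a saturated specification whose number of groups grows in proportion to the sample size, as in Bekker (1994). If $V=e(X)$, the groups are again small but the propensity score is known, as in an experiment or a correctly specified parametric model.

The \emph{group distribution} is the distribution of $(V,(Z_i,D_i,Y_i)_{i=1}^m)$. A parameter is \emph{identified} in a class of populations if it takes the same value in any two of them that share a group distribution. Identification is necessary for the existence of an estimator that is consistent throughout the class as $K\to\infty$. Below, a \emph{polynomial} is a polynomial in $\theta$ whose coefficients may depend on $V$.

\section{Negative Weights in Any Estimand}\label{sec:results}

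\subsection{Słoczyński (2026), Revisited}

Fix the distribution $G$ of $(V,\theta)$ and consider any weight $w=w(V,\theta)$. Because $G$ is fixed, $w$ may depend on it in an arbitrary way. This covers weights chosen after learning the distribution of first stages across groups.

\begin{theorem}\label{th:rep}
Suppose that all entries of $\theta$ are positive $G$-a.s. Let $w$ be integrable, with $\E[w]\neq0$ and $w=0$ whenever $\pi=0$. The following statements are equivalent.
\begin{enumerate}
\item[\textbf{(i)}] $\beta_w$ is identified among the populations in which $(V,\theta)$ has distribution $G$.
\item[\textbf{(ii)}] There is a function $q$ such that $q$ and $e\cdot q$ are a.s.\ equal to polynomials of degree at most $m-1$, and
\[
w=c\cdot\pi\cdot\var[Z\mid X]\cdot q\quad\text{a.s.}
\]
\item[\textbf{(iii)}] There is an instrument $\tilde Z$, a function of $V$, $Z_1$, and $(Z_i,D_i)_{i=2}^m$, such that in all these populations
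\[
\E[\tilde Z\mid X]=0,\qquad \E[\tilde ZD_1\mid X]=w,\qquad \E[\tilde ZY_1\mid X]=w\tau .
\]
\end{enumerate}
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(i) do not require positivity of $\theta$.
\end{theorem}

Lemma \ref{lem:s} is the case $q=1$ of (ii)$\Rightarrow$(iii). Indeed, with $V=e(X)$ the instrument is $Z_1-e(X)$, which is the residual from projecting $Z_1$ on $X$ when $e(X)$ is linear. The choice $q=\omega$ gives the weights $\pi^2\var[Z\mid X]$ of Angrist and Imbens (1995). The main content of Theorem \ref{th:rep} is the converse: every identified average, however it is estimated, is a leave-one-out IV estimand with weights of this form.

To see when the weights can be non-negative, I require that the first stage changes sign somewhere inside its support.

\begin{aRS}[Rich support]
One of the following holds.
\begin{enumerate}
\item[\textbf{(K)}] (Known propensity score) $e$ is a function of $V$, and the support of $(p_0,p_1)$ given $V$ a.s.\ contains a disc centered at a point with $p_0=p_1$.
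\item[\textbf{(U)}] (Unknown propensity score) The support of $\theta$ given $V$ a.s.\ contains a three-dimensional ball centered at a point with $\Delta=0$.
\end{enumerate}
\end{aRS}

\begin{corollary}\label{cor:pos}
In the setting of Theorem \ref{th:rep}, suppose that Assumption RS holds. Let $j=1$ in case (K) and $j=2$ in case (U). Then $\beta_w$ is identified if and only if $w=\Delta q$ for a polynomial $q$ of degree at most $m-j$. It is identified and has $w\ge0$ if and only if
\[
w=\pi^2\cdot\var[Z\mid X]^2\cdot r
\]
for a polynomial $r$ of degree at most $m-2j$ that is a.s.\ non-negative where $\pi>0$. In particular, an identified average with non-negative weights exists if and only if $m\ge2j$.
\end{corollary}

Corollary \ref{cor:pos} includes several uniqueness results, each up to a factor that depends on $V$. The linear IV weights are the only identified weights when $m=1$ in case (K), and when $m=2$ in case (U). The weights of Angrist and Imbens (1995) are the only non-negative ones when $m=2$ in case (K). The LATE is not identified for any $m$ in either case, because it requires the discontinuous function $q=c/\var[Z\mid X]$.

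\begin{remark}
When $V$ is constant and $m=4$, the only non-negatively weighted average in case (U) is
\[
\frac{\E[\Delta^2\tau]}{\E[\Delta^2]}=\frac{\E[(Z_1-Z_2)(D_1-D_2)(Z_3-Z_4)(Y_3-Y_4)]}{\E[(Z_1-Z_2)(D_1-D_2)(Z_3-Z_4)(D_3-D_4)]}.
\]
It uses only the groups with two units at each value of the instrument, as required by Boot and Nibbering (2024). The weights $\pi^2\var[Z\mid X]$ are not identified for any $m$ in case (U), since $\omega$ is not a polynomial there. This does not conflict with their results, which condition on the realized instruments and involve the sample variance of $Z$.
\end{remark}

\begin{remark}
Theorem \ref{th:rep} does not cover weights that depend on outcomes. For example, $w=\Delta\cdot\cov[Z,DY\mid X]$ is non-negative and yields an identified average when $m=4$. The lower bounds that follow place no restriction on the estimand.
\end{remark}

\subsection{Sign Reversal}

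Lemma \ref{lem:s} implies that linear IV can have the opposite sign to every conditional LATE. The next result shows that, in small groups, no method escapes this problem. In the remainder of Section \ref{sec:results}, $V$ is constant unless stated otherwise.

\begin{theorem}\label{th:sign}
Let $I$ and $J$ be disjoint nonempty open intervals in $(-1,1)$. Consider pairs of populations with binary outcomes, $\pi(X)>0$ a.s., and the same group distribution, such that $\tau(X)\in I$ a.s.\ in the first and $\tau(X)\in J$ a.s.\ in the second.
\begin{enumerate}
\item[\textbf{(i)}] Such a pair exists if and only if $m\le3$.
\item[\textbf{(ii)}] If $e(X)$ must equal a given constant, such a pair exists if and only if $m=1$.
\end{enumerate}
When pairs exist, their group distributions contain a nonempty set that is open in the affine hull of the group distributions with binary outcomes (in (ii), those with the given $e$).
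\end{theorem}

Taking $I=(0.99,1)$ and $J=(-1,-0.99)$ gives the example in the introduction. The potential outcomes can then be coupled so that nobody is harmed in the first population and nobody is helped in the second. Because the set is open, the confusion also occurs with a nonzero pooled first stage $\E[\Delta]$ when $m\in\{2,3\}$.

\subsection{The Sharp Distance from the LATE}

Larger groups allow polynomials of higher degree, and hence weights closer to $\pi$. For $0<\epsilon\le1/2$ and $0<\kappa<1$, let $\mathcal P$ be the class of populations with $\epsilon\le e(X)\le1-\epsilon$ a.s.\ and $\E[\pi]\ge\kappa$. Let
\[
\cE_n=\min_{\deg P\le n}\ \max_{|x|\le1}\big||x|-P(x)\big|.
\]
Bernstein (1914) proved that $n\cE_n$ converges to a positive constant $b_*$, and Varga and Carpenter (1985) computed $b_*=0.28016\ldots$. Define
\[
\Lambda_m=\frac{1-\kappa}{\kappa}\cdot\frac{b_*}{m\sqrt{\epsilon(1-\epsilon)}} .
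\]

\begin{theorem}\label{th:sharp}
Fix $\epsilon$ and $\kappa$, and let $m\to\infty$.
\begin{enumerate}
\item[\textbf{(i)}] There are weights $w_m=\Delta^2r_m(\theta)$, with $\deg r_m\le m-4$ and $0\le w_m\le\pi$, that do not depend on $\epsilon$ or $\kappa$ and have the following property. For some numbers $\lambda_m=(1+o(1))\Lambda_m$, every population in $\mathcal P$ satisfies
\[
\E[w_m]\ge(1-\lambda_m)\E[\pi]\qquad\text{and}\qquad \big|\late-(1-\lambda_m)\beta_{w_m}\big|\le\lambda_m .
\]
\item[\textbf{(ii)}] There are two populations in $\mathcal P$ with the same group distribution whose values of $\late$ differ by at least $(2-o(1))\Lambda_m$.
\end{enumerate}
\end{theorem}

By Theorem \ref{th:rep}, $\beta_{w_m}$ is an IV estimand. The worst-case length of the identified set for the LATE is therefore $(2+o(1))\Lambda_m$, and insisting on non-negative weights costs nothing to first order.

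Theorem \ref{th:sharp} can also be read in terms of subpopulations, in the spirit of Poirier and Słoczyński (2024). If each switcher is retained with probability $w_m/\pi$, then $\beta_{w_m}$ is the average effect among those retained, and at most a share $\lambda_m$ is left out. Any identified average effect that always leaves out at most a share $\lambda$ of switchers confines the LATE to an interval of length $2\lambda$. By part (ii), the share $\Lambda_m$ cannot be improved to first order.

\begin{remark}
When $V=e(X)$, there is also an exact result for every $m\ge2$. The polynomial $A_m$ of Lemma \ref{lem:poly} in the appendix gives identified weights $w=A_m(\omega)\geq0$ with $0\le\pi-w\le2\cE_m$. No polynomial weight $w\le\pi$ of degree at most $m$ has a smaller maximal shortfall. Indeed, if the shortfall is at most $\eta$, then along the line $p_1=1-p_0$ the polynomial $w+\eta/2$ approximates $|\omega|$ within $\eta/2$. Since $A_2(\omega)=\pi^2$, the interacted specification, reweighted to remove $\var[Z\mid X]$, is the first member of this optimal sequence.
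\end{remark}

\begin{remark}
Suppose instead that the instrument is reordered using an estimated sign. Let $e=1/2$ and $\tilde Z=\hat c\cdot(4Z_1-2)$, where $\hat c\in[-1,1]$ is a function of $(Z_i,D_i)_{i=2}^m$. The weights are $\omega\,\E[\hat c\mid X]\le\pi$. Consider groups with $p_1=1-p_0$ and $\omega=\pm x$, where $x=1/(4\sqrt m)$. Their first-stage data have $\chi^2$ divergence at most $(1+x^2)^m-1<1/4$ from the case $\omega=0$, so the two values of $\E[\hat c\mid X]$ differ by less than one. Their average weight is then below $\pi/2$. Thus any such rule can lose a share of order $m^{-1/2}$ of all switchers, compared with $m^{-1}$ in Theorem \ref{th:sharp}.
\end{remark}

\subsection{Finite Sample Considerations}

Polynomials of high degree have noisy unbiased estimators. With finitely many groups, the degree must be chosen accordingly.

\begin{theorem}\label{th:rate}
For all $m\ge1$ and $K\ge2$,
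\[
\inf_{\hat\tau}\ \sup_{\mathcal P}\ \E\big|\hat\tau-\late\big|\ \asymp\ \frac1m+\frac1{\sqrt{m\log K}}+\frac1{\sqrt K},
\]
where the infimum is over all estimators and the constants depend only on $\epsilon$ and $\kappa$. When $m$ exceeds a constant, the rate is attained by an IV estimator whose weights satisfy $0\le w\le\pi$, with its denominator truncated from below at $\kappa/2$.
\end{theorem}

Theorem \ref{th:rate} requires neither a model for the first stage nor a margin condition. It also shows that an error of order $1/m$ requires $\log K$ to be at least of order $m$. Theorem \ref{th:sharp} should therefore be understood as a statement about identification.

\section{Conclusion}\label{sec:concl}

The weights that Słoczyński (2026) derived for linear IV are a factor of every identified weighting of conditional LATEs that does not depend on outcomes. The size of the covariate groups determines how far these weights can be corrected. Without a model for the first stage or the propensity score, their sign can always be corrected once groups have four units, and no procedure is safe with fewer. As the groups grow, non-negative weights approach those of the LATE at the best possible speed.

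I have not determined the exact constant in Theorem \ref{th:rate}, nor have I studied confidence intervals or the numerical performance of the estimator. These questions remain open.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Angrist, J. D., and G. W. Imbens (1995): ``Two-Stage Least Squares Estimation of Average Causal Effects in Models with Variable Treatment Intensity,'' \emph{Journal of the American Statistical Association}, 90, 431--442.

Bekker, P. A. (1994): ``Alternative Approximations to the Distributions of Instrumental Variable Estimators,'' \emph{Econometrica}, 62, 657--681.

Bernstein, S. (1914): ``Sur la meilleure approximation de $|x|$ par des polynomes de degrés donnés,'' \emph{Acta Mathematica}, 37, 1--57.

Blandhol, C., J. Bonney, M. Mogstad, and A. Torgovitsky (2022): ``When Is TSLS Actually LATE?'' NBER Working Paper 29709.

Boot, T., and D. Nibbering (2024): ``Inference on LATEs with Covariates,'' arXiv:2402.12607.

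Caetano, C., G. Caetano, and J. C. Escanciano (2026): ``Identification and Estimation in Fuzzy Regression Discontinuity Designs with Covariates,'' arXiv:2602.01417.

Cai, T. T., and M. G. Low (2011): ``Testing Composite Hypotheses, Hermite Polynomials and Optimal Estimation of a Nonsmooth Functional,'' \emph{Annals of Statistics}, 39, 1012--1041.

Carr, T. (2026): ``Estimating Local Average Treatment Effects Under Weak Monotonicity,'' arXiv:2612.20223.

Chao, J. C., N. R. Swanson, and T. Woutersen (2023): ``Jackknife Estimation of a Cluster-Sample IV Regression Model with Many Weak Instruments,'' \emph{Journal of Econometrics}, 235, 1747--1769.

Deryugina, T., G. Heutel, N. H. Miller, D. Molitor, and J. Reif (2019): ``The Mortality and Medical Costs of Air Pollution: Evidence from Changes in Wind Direction,'' \emph{American Economic Review}, 109, 4178--4219.

DeVore, R. A., and G. G. Lorentz (1993): \emph{Constructive Approximation}, Springer.

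Halmos, P. R. (1946): ``The Theory of Unbiased Estimation,'' \emph{Annals of Mathematical Statistics}, 17, 34--43.

Imbens, G. W., and J. D. Angrist (1994): ``Identification and Estimation of Local Average Treatment Effects,'' \emph{Econometrica}, 62, 467--475.

Kolesár, M. (2013): ``Estimation in an Instrumental Variables Model with Treatment Effect Heterogeneity,'' working paper.

Lee, S., and M. Weidner (2021): ``Bounding Treatment Effects by Pooling Limited Information across Observations,'' arXiv:2111.05243.

Lepski, O., A. Nemirovski, and V. Spokoiny (1999): ``On Estimation of the $L_r$ Norm of a Regression Function,'' \emph{Probability Theory and Related Fields}, 113, 221--253.

Poirier, A., and T. Słoczyński (2024): ``Quantifying the Internal Validity of Weighted Estimands,'' arXiv:2404.14603.

Słoczyński, T. (2026): ``When Should We (Not) Interpret Linear IV Estimands as LATE?'' arXiv:2011.06695, version of April 2, 2026.

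Stevenson, M. T. (2018): ``Distortion of Justice: How the Inability to Pay Bail Affects Case Outcomes,'' \emph{Journal of Law, Economics, and Organization}, 34, 511--542.

Tian, K., W. Kong, and G. Valiant (2017): ``Learning Populations of Parameters,'' arXiv:1709.02707.

Varga, R. S., and A. J. Carpenter (1985): ``On the Bernstein Conjecture in Approximation Theory,'' \emph{Constructive Approximation}, 1, 333--348.

Vinayak, R. K., W. Kong, and S. M. Kakade (2019): ``Optimal Estimation of Change in a Population of Parameters,'' arXiv:1911.12568.

Vinayak, R. K., W. Kong, G. Valiant, and S. M. Kakade (2019): ``Maximum Likelihood Estimation for Learning Populations of Parameters,'' arXiv:1902.04553.

}

\appendix
\section{Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\paragraph{Proof of Theorem \ref{th:rep}.}

\emph{(ii)$\Rightarrow$(iii).} The functions $a_1=(1-e)q$ and $a_0=-eq$ are polynomials of degree at most $m-1$. Each monomial of such a degree is the mean, given $X$, of a product of indicators $1[Z_i=z,D_i=d]$ for distinct units $i\ge2$. This gives statistics $\hat a_z$ with $\E[\hat a_z\mid X]=a_z$ that are independent of unit 1 given $X$. Set $\tilde Z=Z_1\hat a_1+(1-Z_1)\hat a_0$. For $T\in\{1,D_1,Y_1\}$ we have $\E[\tilde ZT\mid X]=q\,\E[(Z_1-e)T\mid X]$, which equals $0$, $q\Delta$, and $q\Delta\tau$, respectively.

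\emph{(iii)$\Rightarrow$(i).} Given $V$, the instrument takes finitely many values. Hence $\E[w\tau\mid V]=\E[\tilde ZY_1\mid V]$ and $\E[w\mid V]=\E[\tilde ZD_1\mid V]$, and both are determined by the group distribution.

\emph{(i)$\Rightarrow$(ii).} Let $e_1=e$ and $e_0=1-e$. The conditional shares of always-takers, compliers, and defiers are $\alpha=\min(p_0,p_1)>0$, $\pi_1=\max(\omega,0)$, and $\pi_0=\max(-\omega,0)$. Let $\phi(\theta)$ be the column vector of all monomials of degree $m-1$, and define the bounded matrix
\[
L=\begin{pmatrix}\alpha e_0\phi'&\alpha e_1\phi'\\ \pi_0e_0\phi'&\pi_1e_1\phi'\end{pmatrix}.
\]
I first show that every bounded function $h=(h_1,h_2)'$ of $(V,\theta)$ satisfies
\begin{equation}\label{eq:orth}
\E[L'h\mid V]=0\ \text{ a.s.}\quad\Longrightarrow\quad\E[wh_2]=0.
\end{equation}
After rescaling, assume that $|h_1|,|h_2|\le1/2$. By invertibility of the Vandermonde matrix, there is a signed measure on $m+1$ points of $[-1,1]$ whose moments of orders $0,\ldots,m$ all vanish except the first. Its normalized positive and negative parts, $\nu_+$ and $\nu_-$, have different means and equal moments of orders $2,\ldots,m$.

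Construct two populations with $X=(V,\theta,t)$, where $(V,\theta)\sim G$ and, independently, $t\sim\nu_\pm$. Let $Y(0)=0$. Let $Y(1)$ be Bernoulli, with mean $\frac12+th_1$ for always-takers and $\frac12+th_2$ for everyone else. Given $X$, the triple $(Z,D,Y)$ equals $(z,0,0)$, $(z,1,1)$, and $(z,1,0)$ with probabilities
\[
\theta_{z0},\qquad \tfrac12\theta_{z1}+tu_z,\qquad\tfrac12\theta_{z1}-tu_z,\qquad\text{where }u_z=e_z(\alpha h_1+\pi_zh_2).
\]
The probability of any realization of the group is thus a polynomial in $t$ of degree at most $m$. Its linear coefficient is a fixed linear combination of the entries of $u_0\phi$ and $u_1\phi$, which are the entries of $L'h$. If $\E[L'h\mid V]=0$, this term has conditional mean zero, and the other terms have the same conditional mean under $\nu_+$ and $\nu_-$. The two populations then share a group distribution. Their values of $\E[w\tau]$ differ by a nonzero multiple of $\E[wh_2]$, so (i) implies \eqref{eq:orth}.

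Next, let $f=(0,w)'$, $\Sigma=\E[L'L\mid V]$, and $\gamma=\Sigma^+\E[L'f\mid V]$, where $\Sigma^+$ is the Moore--Penrose inverse. Let $g$ be the vector of signs of $f-L\gamma$. For $n\ge1$, put
\[
h=1[\|\Sigma^+\|\le n]\cdot\big(g-L\Sigma^+\E[L'g\mid V]\big).
\]
This function is bounded. It satisfies $\E[L'h\mid V]=0$, because $\E[L'g\mid V]$ lies in the range of $\Sigma$. By \eqref{eq:orth},
\[
0=\E[f'h]=\E\big[1[\|\Sigma^+\|\le n]\,(f-L\gamma)'g\big].
\]
Since $(f-L\gamma)'g$ is the $\ell_1$ norm of $f-L\gamma$ and $n$ is arbitrary, $f=L\gamma$ a.s. That is, there are polynomials $a_0,a_1$ of degree at most $m-1$ such that
\[
0=\alpha(e_0a_0+e_1a_1)\qquad\text{and}\qquad w=\pi_0e_0a_0+\pi_1e_1a_1 .
\]
Put $q=a_1-a_0$. The first equation gives $a_0=-eq$ and $a_1=(1-e)q$. The second then gives $w=e(1-e)(\pi_1-\pi_0)q=\Delta q$. \qed

\paragraph{Proof of Corollary \ref{cor:pos}.}

Condition on $V$. Weights of the stated forms satisfy (ii) of Theorem \ref{th:rep}, so only necessity remains.

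In case (U), $q$ and $eq$ a.s.\ equal polynomials $Q_1$ and $Q_2$ of degree at most $m-1$. By continuity, $eQ_1=Q_2$ on a ball, and hence on the whole simplex. Thus we may take $q=Q_1$, with $\deg q\le m-2$. Use the affine coordinates $(e,\bar p,\theta_{11})$, where $\bar p=\theta_{01}+\theta_{11}$, so that $\Delta=\theta_{11}-e\bar p$. Division by $\Delta$ gives $q=\Delta r+q_0(e,\bar p)$. If $w\ge0$, then $\Delta q\ge0$ on the ball. Since $\Delta$ changes sign as $\theta_{11}$ crosses $e\bar p$, the polynomial $q_0$ vanishes on an open set and is zero. Hence $w=\Delta^2r$ with $\deg r\le m-4$.

In case (K), $e$ is a constant given $V$. Polynomials in $\theta$ are then polynomials in $(p_0,p_1)$, and $\Delta=e(1-e)(p_1-p_0)$ has degree one. The same argument, applied to $q=\Delta r+q_0(p_0)$, gives $\deg q\le m-1$ and $\deg r\le m-2$. \qed

\paragraph{Proof of Theorem \ref{th:sign}.}

If $m\ge4$, or if $m\ge2$ and $e$ is given, one instrument identifies $\E[\Delta^2\tau]/\E[\Delta^2]$ in all populations, by the construction in Theorem \ref{th:rep}. This number cannot lie in both $I$ and $J$, so no pair exists.

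Now let $m\le3$. Let $\mathcal Q$ be the simplex of distributions of $(Z,D,Y)\in\{0,1\}^3$. Write its interior points as $(e,F_0,F_1)$, where $F_z$ is the distribution of $(D,Y)$ given $Z=z$. Call a point of $\mathcal Q$ a \emph{product} if $Z$ is independent of $(D,Y)$. Let $\mathcal Q_I$ be the set of points generated by a single covariate value with $\pi>0$ and $\tau\in I$.

For $\mu_0,\mu_1\in(0,1)$, let $M_d$ be the distribution under which $D=d$ and $Y$ is Bernoulli with mean $\mu_d$. If $(e,F,F)$ is interior and $\mu_1-\mu_0\in I$, then
\begin{equation}\label{eq:line}
\big(e,\,F,\,F+x(M_1-M_0)\big)\in\mathcal Q_I\quad\text{for all small }x\ne0 .
\end{equation}
To see this, take a share $|x|$ of switchers with $\E[Y(d)]=\mu_d$. For $x>0$, they are compliers and the non-switchers contribute the measure $F-xM_0\ge0$. For $x<0$, they are defiers and the non-switchers contribute $F-|x|M_1\ge0$. In particular, every product lies in the closure of $\mathcal Q_I$, and likewise of $\mathcal Q_J$.

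I claim that a polynomial $R$ of degree at most three that is non-negative on $\mathcal Q_I$ and zero at all products vanishes on $\mathcal Q$. By \eqref{eq:line}, the derivative of $R$ with respect to $F_1$ at $(e,F,F)$ is zero in each direction $M_1-M_0$. As $(\mu_0,\mu_1)$ ranges over an open set, these directions span the three-dimensional space of signed measures of total mass zero. Differentiating $R(e,F,F)=0$ shows that the derivatives with respect to $e$ and $F_0$ vanish as well. The gradient of $R$ is therefore zero at every interior product and, by continuity, at every product. Any interior point $(e,F_0,F_1)$ lies on the segment between two products, namely the one with $Z=0$ and $(D,Y)\sim F_0$ and the one with $Z=1$ and $(D,Y)\sim F_1$. On this segment $R$ has degree at most three and two double roots, so it is zero. This proves the claim.

Let $\mathcal H$ be the affine hull of $\{P^{\otimes m}:P\in\mathcal Q\}$, and let $S_I$ be the convex hull of $\{P^{\otimes m}:P\in\mathcal Q_I\}$. Each element of $S_I$ is the group distribution of a population with $\pi>0$ and $\tau\in I$. A nonzero affine function on $\mathcal H$ defines a nonzero polynomial of degree at most $m$ on $\mathcal Q$. If $S_I$ had empty interior in $\mathcal H$, such a polynomial would vanish on $\mathcal Q_I$ and hence at all products, contrary to the claim. The same holds for $S_J$. If the two interiors were disjoint, the separating hyperplane theorem would give a nonzero $R$ with $R\ge0$ on $\mathcal Q_I$ and $R\le0$ on $\mathcal Q_J$. It would vanish at all products, again contrary to the claim. The interiors therefore intersect.

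When $m=1$ and $e$ is given, restrict $\mathcal Q$ to that value of $e$. The claim holds for affine $R$, because $R$ and its gradient vanish at a point, and the rest of the argument is unchanged. \qed

\paragraph{Polynomial Approximation.}

Besides Bernstein's theorem, I use the following classical facts about $[-1,1]$; see DeVore and Lorentz (1993).
\begin{itemize}
\item[(F1)] The best uniform approximation of degree $N$ to a continuous function on a compact interval is unique, and its error attains its maximal modulus with alternating signs at $N+2$ points.
\item[(F2)] There is a signed measure $\mu_N$ of total variation one that annihilates all polynomials of degree at most $N$ and satisfies $\int|x|\,d\mu_N=\cE_N$.
\item[(F3)] A twice continuously differentiable function can be approximated by polynomials of degree $N$ with uniform error $O(N^{-2})$.
\item[(F4)] A polynomial $f$ of degree $d$ that is bounded by one satisfies $|f(z)|\le|z+\sqrt{z^2-1}|^d$ for complex $z$, using the branch of modulus at least one. Consequently, $|f(x+\eta)|\le\exp(Cd|\eta|)$ for real $|x|\le1/4$ and all complex $\eta$, with $C$ an absolute constant.
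\end{itemize}

\begin{lemma}\label{lem:poly}
For $n\ge2$ and $k\ge1$, there are even polynomials $A_n$ and $B_k$, of degrees at most $n$ and $2k$, such that on $[-1,1]$ both lie between $0$ and $|x|$, and
\[
|x|-A_n(x)\le2\cE_n,\qquad |x|-B_k(x)\le\min\Big\{|x|,\frac1{k^2|x|}\Big\}\le\frac1k .
\]
\end{lemma}

\noindent\emph{Proof.} Let $P$ be the best approximation to $|x|$ of degree $n$, and let $N=\lfloor n/2\rfloor$. By uniqueness, $P$ is even. Applying (F1) in the variable $x^2$, the function $f(x)=P(x)-x$ alternates between $\pm\cE_n$ at points $0\le x_0<\cdots<x_{N+1}\le1$. The polynomial $f'$ has at most $N+1$ nonzero coefficients, so it has at most $N$ positive roots by Descartes' rule of signs. These must be $x_1,\ldots,x_N$, and $x_0=0$. Since $f'(0)=-1$, we have $f(0)=\cE_n$ and $f(x_1)=-\cE_n$.

Similarly, $f''$ has at most $N-1$ positive roots, and by Rolle's theorem they all exceed $x_1$. Hence $f'$ increases from $-1$ to $0$ on $[0,x_1]$, and $P$ is nondecreasing there. Put $A_n=P-\cE_n$, so that $|x|-2\cE_n\le A_n\le|x|$. On $[0,x_1]$ we have $A_n\ge A_n(0)=0$. On $[x_1,1]$ we have $A_n\ge x_1-2\cE_n=A_n(x_1)\ge0$.

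For $B_k$, define the polynomial $\Omega$ of degree $k-1$ by $\Omega(\sin^2a)=(\sin ka/(k\sin a))^2$. Then $0\le\Omega(y)\le\min\{1,1/(k^2y)\}$ on $(0,1]$, and $\Omega(-\sinh^2a)=(\sinh ka/(k\sinh a))^2\ge1$. With $C_0=\int_0^\infty(1+u^2)^{-1}du$, put
\[
B_k(x)=\frac1{C_0}\int_0^\infty\frac{x^2}{x^2+u^2}\Big(1-\frac{\Omega(x^2)}{\Omega(-u^2)}\Big)du .
\]
For each $u>0$ the integrand is an even polynomial in $x$ of degree at most $2k-2$, and hence so is $B_k$. Without the factor in parentheses, the right-hand side equals $|x|$. Thus $|x|(1-\Omega(x^2))\le B_k(x)\le|x|$. \qed

\medskip
In the remaining proofs, $v=e(1-e)$, $\sigma=\sqrt{\epsilon(1-\epsilon)}$, and $\rho_J(y)=\sum_{i=0}^{J-1}y^i$. Thus $\pi=|\Delta|/v$, $\rho_J(1-4v)=(1-(1-4v)^J)/(4v)$, and $v\ge\sigma^2$ in $\mathcal P$.

\paragraph{Proof of Theorem \ref{th:sharp}(i).}

The construction rests on the factorization $4\Delta=st$, where
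\[
s=2\big(\sqrt{\theta_{00}\theta_{11}}-\sqrt{\theta_{01}\theta_{10}}\big),\qquad t=2\big(\sqrt{\theta_{00}\theta_{11}}+\sqrt{\theta_{01}\theta_{10}}\big).
\]
By the Cauchy--Schwarz inequality, $|s|\le t\le2\sqrt v\le1$. Let $k=\lceil m^{3/4}\rceil$ and $n=m-8k$, with $m$ large enough that $n\ge2k$. Write $A=A_n$, $B=B_k$, $b(x)=|x|-B(x)$, and $\chi(x)=(1-x^2)^k$. On $[-1,1]$,
\begin{equation}\label{eq:chi}
|x|\chi(x)\le k^{-1/2},\qquad b(x)\le k^{-1},\qquad(1-\chi(x))\,b(x)\le k^{-3/2},
\end{equation}
where the last bound uses $1-\chi(x)\le\min\{1,kx^2\}\le\sqrt k\,|x|$. Define
\[
\ell_1=\chi(s)(1-\chi(t)),\qquad\ell_2=\chi(t)(1-\chi(s)),\qquad\ell_3=\chi(s)\chi(t)+(1-\chi(s))(1-\chi(t)),
\]
which are non-negative and sum to one. Then set
\[
W=\ell_1A(s)B(t)+\ell_2B(s)A(t)+\ell_3B(s)B(t),\qquad w_m=W\cdot\rho_k(1-4v).
\]
By Lemma \ref{lem:poly}, $0\le W\le|s|t$, and so $0\le w_m\le\pi$.

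To check the degree, note that $W$ is a symmetric polynomial in $s^2$ and $t^2$. It is divisible by $s^2t^2$ and has total degree at most $n+6k$ in $(s,t)$. It is therefore a linear combination of terms $(s^2+t^2)^i(s^2t^2)^j$ with $j\ge1$ and $2i+4j\le n+6k$. Now $s^2+t^2=8(\theta_{00}\theta_{11}+\theta_{01}\theta_{10})$ and $s^2t^2=16\Delta^2$ have degrees two and four in $\theta$, and $\rho_k(1-4v)$ has degree at most $2k$. Hence $w_m=\Delta^2r_m$ with $\deg r_m\le n+8k-4=m-4$.

To bound the error, use $xy-x'y'\le y(x-x')+x(y-y')$ for $0\le x'\le x$ and $0\le y'\le y$. Together with \eqref{eq:chi} and $|s|\le t\le1$, this gives
\begin{align*}
\ell_1\big(|s|t-A(s)B(t)\big)&\le\ell_1\big(2\cE_nt+|s|b(t)\big)\le2\cE_nt\chi(s)+k^{-3/2},\\
\ell_2\big(|s|t-B(s)A(t)\big)&\le\ell_2\big(tb(s)+2\cE_n|s|\big)\le k^{-3/2}+2\cE_nk^{-1/2},\\
\ell_3\big(|s|t-B(s)B(t)\big)&\le\ell_3\big(tb(s)+|s|b(t)\big)\le4k^{-3/2}.
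\end{align*}
Hence $|s|t-W\le2\cE_nt\chi(s)+O(m^{-9/8})$. Since $t\le2\sqrt v$, we obtain, uniformly in $\mathcal P$,
\[
\pi-w_m\le\frac{|s|t-W}{4v}+(1-4v)^k\le\frac{\cE_n}{\sigma}\chi(s)+O(m^{-9/8}).
\]
Moreover, $4\sigma^2\pi\le|s|t\le|s|$, so $\pi\chi(s)=O(k^{-1/2})$ and $\chi(s)\le1-\pi+O(k^{-1/2})$. Taking expectations and using $\E[\pi]\ge\kappa$,
\[
\lambda:=\frac{\E[\pi-w_m]}{\E[\pi]}\le\frac{1-\kappa}{\kappa}\cdot\frac{\cE_n}{\sigma}+Cm^{-9/8}=:\lambda_m,
\]
with $C$ depending only on $\epsilon$ and $\kappa$. Since $n/m\to1$, Bernstein's theorem gives $\lambda_m=(1+o(1))\Lambda_m$. Finally, $\late=(1-\lambda)\beta_{w_m}+\lambda\tau'$ for some $\tau'\in[-1,1]$, and $|\beta_{w_m}|\le1$. Thus
\[
\big|\late-(1-\lambda_m)\beta_{w_m}\big|=\big|(\lambda_m-\lambda)\beta_{w_m}+\lambda\tau'\big|\le\lambda_m.\tag*{\qed}
\]

\paragraph{Proof of Theorem \ref{th:sharp}(ii).}

Both populations have two kinds of groups. A share $\kappa$ are ``strong,'' with $e=1/2$, $\pi=1$, and $Y(d)=1-d$. The rest are ``weak,'' with $Y(d)=d$. If the mean of $\pi$ among weak groups is $\delta$, then $\late=1-2\kappa/(\kappa+(1-\kappa)\delta)$. Two values $\delta_+$ and $\delta_-$ therefore give LATEs that differ by
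\begin{equation}\label{eq:gap}
\frac{2\kappa(1-\kappa)(\delta_+-\delta_-)}{(\kappa+(1-\kappa)\delta_+)(\kappa+(1-\kappa)\delta_-)}.
\end{equation}

A weak group draws $x\in[-1,1]$ and then $\zeta=\pm\sqrt{1-x^2}$, with a fair random sign. It has $e=\frac12+(\frac12-\epsilon)\zeta\in[\epsilon,1-\epsilon]$ and
\[
\theta_{11}=\frac{e+\sigma x}2,\quad\theta_{10}=\frac{e-\sigma x}2,\quad\theta_{01}=\frac{1-e-\sigma x}2,\quad\theta_{00}=\frac{1-e+\sigma x}2 .
\]
These are non-negative by the Cauchy--Schwarz inequality, because $(\frac12-\epsilon)^2+\sigma^2=\frac14$. Here $\Delta=\sigma x/2$ and $v=\sigma^2+(\frac14-\sigma^2)x^2$. Thus $\pi=|x|g(x)$, where $g=\sigma/(2v)$ is smooth and $g\le g(0)=1/(2\sigma)$. Since $Y=D$, the probability of any realization of a weak group is a polynomial of degree at most $m$ in $(x,\zeta)$. After averaging over the sign of $\zeta$, it is a polynomial of degree at most $m$ in $x$.

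Fix an integer $k\ge1$ and let $N=m+2k$. The signed measure $2(1-x^2)^kd\mu_N$, with $\mu_N$ from (F2), annihilates all polynomials of degree at most $m$. Its positive and negative parts have equal mass, which is at most one. Add the same mass at $x=0$ to both, so as to obtain probability measures $\nu_+$ and $\nu_-$. Drawing $x$ from $\nu_+$ or from $\nu_-$ gives two populations in $\mathcal P$ with the same group distribution.

The function $|x|(g(x)(1-x^2)^k-g(0))$ is $|x|^3$ times a smooth function, so it is twice continuously differentiable. By (F2) and (F3),
\[
\delta_+-\delta_-=2\int|x|g(x)(1-x^2)^kd\mu_N=2g(0)\cE_N+O(N^{-2})=(1+o(1))\frac{b_*}{\sigma m}.
\]
Also, $\delta_\pm\le1/(2\sigma\sqrt k)$ by the first inequality in \eqref{eq:chi}. The ratio of \eqref{eq:gap} to $\Lambda_m$ therefore has limit inferior at least $2\kappa^2/(\kappa+1/(2\sigma\sqrt k))^2$. Letting $k$ grow sufficiently slowly with $m$ completes the proof. \qed

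\paragraph{Proof of Theorem \ref{th:rate}.}

Constants below depend only on $\epsilon$ and $\kappa$.

\emph{Upper bound.} For bounded $m$, the estimator $\hat\tau=0$ attains the rate. So let $m$ be large, and put $M=\lfloor m/6\rfloor$.

Let $\xi_1,\ldots,\xi_M\in[-1,1]$ be i.i.d.\ with mean $x$, and let $f$ be a univariate polynomial of degree at most $M/2$. Define $\hat f$ by replacing each power $x^i$ in $f$ with the average product of $i$ distinct $\xi$'s. Then $\hat f=\sum_if^{(i)}(x)U_i/i!$, where $U_i$ is the average product of $i$ distinct variables $\xi_l-x$. Indeed, both sides are symmetric, affine in each $\xi_l$, and equal when all $\xi_l$ coincide. The $U_i$ are orthogonal, and $\E[U_i^2]\le\binom Mi^{-1}\le i!(2/M)^i$ for $i\le M/2$. Hence $\E[\hat f]=f(x)$ and
\begin{equation}\label{eq:U}
\E[\hat f^2]\le\sum_i\Big(\frac{f^{(i)}(x)}{i!}\Big)^2\binom Mi^{-1}\le\E\big[|f(x+\eta)|^2\big],
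\end{equation}
where $\eta$ is a circular complex Gaussian variable with $\E|\eta|^2=2/M$.

In each group, form three disjoint blocks of $M$ pairs of units, and condition on $X$. Let $1\le k\le M/4$, $q(x)=B_k(x)/x$, and $J=\lfloor8\sigma^4M\rfloor\le M/2$. For a pair $(i,i')$:
\begin{itemize}
\item in the first block, use $\frac12(Z_i-Z_{i'})(D_i-D_{i'})$, which has mean $\Delta$, to form the estimator $\hat q$ of $q(\Delta)$;
\item in the second, use $(2Z_i-1)(2Z_{i'}-1)$, which has mean $1-4v$, to form the estimator $\hat\rho$ of $\rho_J(1-4v)$;
\item in the third, let $\hat C_T$ be the average of $\frac12(Z_i-Z_{i'})(T_i-T_{i'})$, for $T\in\{Y,D\}$.
\end{itemize}
Put $N_T=4\hat q\hat\rho\hat C_T$. Then $\E[N_D\mid X]=w$ and $\E[N_Y\mid X]=w\tau$, where $w=B_k(\Delta)(1-(1-4v)^J)/v$. By Lemma \ref{lem:poly}, $0\le w\le\pi$ and
\[
\pi-w\le\frac1{k\sigma^2}+\exp(-4\sigma^2J)\le\frac Ck .
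\]

Next, I bound the conditional second moments. First, $\E[\hat C_T^2]\le\Delta^2+1/M$. Second, $\rho_J^{(i)}(1-4v)/i!\le(4\sigma^2)^{-i-1}$, and $\binom Mi\ge(M/J)^i\ge(8\sigma^4)^{-i}$ for $i<J$. The first inequality in \eqref{eq:U} then gives $\E[\hat\rho^2]\le C$. Third, the polynomials $q$ and $k^2(B_k^2-x^2)/2$ are bounded by one on $[-1,1]$ and have degrees at most $4k$. For $z=\Delta+\eta$, (F4) gives $|q(z)|^2\le\exp(Ck|\eta|)$ and
\[
|\Delta q(z)|^2\le2|B_k(z)|^2+2|\eta|^2|q(z)|^2\le2|z|^2+(4k^{-2}+2|\eta|^2)\exp(Ck|\eta|).
\]
Taking expectations over $\eta$ and using \eqref{eq:U} and the independence of the blocks,
\[
\E[N_T^2\mid X]\le C\big(1+(k^{-2}+M^{-1})\exp(C_1k^2/M)\big).
\]
Choose $k=\lfloor\min\{M/4,\sqrt{M\log K/(2C_1)}\}\rfloor$. Then $k\asymp\min\{m,\sqrt{m\log K}\}$, and $\E[N_T^2]\le C(1+\sqrt K/m)$. The average $\bar N_T$ across groups has standard deviation at most $C(K^{-1/2}+K^{-1/4}m^{-1/2})$. The estimator $\hat\tau=\bar N_Y/\max\{\bar N_D,\kappa/2\}$ satisfies
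\[
|\hat\tau-\late|\le\frac2\kappa\Big(\big|\bar N_Y-\E[\pi\tau]\big|+\big|\bar N_D-\E[\pi]\big|\Big).
\]
Its risk is therefore at most $C(k^{-1}+K^{-1/2}+K^{-1/4}m^{-1/2})$. This proves the upper bound, since $K^{-1/4}\le C(\log K)^{-1/2}$.

\emph{Lower bound.} Let $N=\min\{m,\lceil\log_2(4K)\rceil\}$ and $a^2=N/(16m)$. Write $2\mu_N=\nu_+-\nu_-$, where $\nu_\pm$ are probability measures. Use strong and weak groups as in the previous proof, but give the weak groups $e=1/2$ and $p_1=1-p_0=(1+ax)/2$, with $x\sim\nu_\pm$. Then $\delta_+-\delta_-=2a\cE_N$. By \eqref{eq:gap} and Bernstein's theorem, the two LATEs differ by at least a constant multiple of $(mN)^{-1/2}$, and hence of $m^{-1}+(m\log K)^{-1/2}$.

Relative to $x=0$, a weak group has likelihood $\prod_{l=1}^m(1+axS_l)$, where the $S_l=(2Z_l-1)(2D_l-1)$ are independent fair signs under $x=0$. Expand this product in the orthonormal products of the $S_l$. The first $N$ moments of $\nu_+$ and $\nu_-$ agree, and the others differ by at most two. The total variation distance between the two group distributions is therefore at most
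\[
\Big(\sum_{i>N}\binom mia^{2i}\Big)^{1/2}.
\]
This is zero if $N=m$. Otherwise, $\binom mia^{2i}\le(3ma^2/i)^i\le4^{-i}$ for $i>N$, so it is at most $2^{-N}\le1/(4K)$. The two samples of $K$ groups are thus within total variation distance $1/4$, and Le Cam's two-point bound gives the first two terms of the rate.

For the last term, let every group have $e=1/2$, $\pi=1$, and either $Y(d)=d$ or $Y(d)=1-d$. Let the probability of the first kind be $1/2$ in one population and $1/2+1/(4\sqrt K)$ in the other. The $\chi^2$ divergence between the two samples is at most $(1+1/(4K))^K-1<1/3$, and the LATEs differ by $1/(2\sqrt K)$. The two-point bound applies again. \qed

\end{document}
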